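\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\transO}{\Omega^{\Omega}}
\newcommand{\symO}{\mathrm{Sym}(\Omega)}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tfin}{\mathsf{fin}}
\newcommand{\tcol}{\mathsf{col}}
\newcommand{\tmer}{\mathsf{mer}}
\newcommand{\tspl}{\mathsf{spl}}
\newcommand{\tinf}{\mathsf{inf}}

\begin{document}

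\title{First countable topologies on full transformation monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all first countable $T_1$ topologies on the full transformation monoid $\transO$ of an infinite set $\Omega$ that make multiplication separately continuous. When $\Omega$ is countable there are exactly $\aleph_0$ of them. We list them, show that multiplication is jointly continuous in each, and identify the metrizable and the completely metrizable ones. When $\Omega$ is uncountable the only such topology is the discrete one. No further topologies arise if first countability is replaced by \v{C}ech-completeness or local compactness. In particular, for every $\Omega$ the only locally compact $T_1$ semigroup topology on $\transO$ is discrete, which answers a question of Mesyan, Mitchell, and P\'eresse. We also show that a homomorphism from $\N^\N$ to a first countable semitopological semigroup is continuous, unless the target has a discrete subspace of cardinality $2^{\aleph_0}$.
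\end{abstract}

\section{Introduction}

A \emph{semigroup topology} on a semigroup is a topology that makes the multiplication continuous. The basic problem about such topologies is to find all those that a given semigroup admits. We start by describing what is known about this problem for permutations and transformations of a set $\Omega$.

The group $\symO$ of all permutations of $\Omega$ carries the topology of pointwise convergence. Gaughan~\cite{Gaughan} proved that this is its weakest Hausdorff group topology, and that its only locally compact Hausdorff group topology is the discrete one, thereby solving Ulam's Problem 96 in the Scottish Book~\cite{Scottish}. For countable $\Omega$, Kechris and Rosendal~\cite{KR} proved that all homomorphisms from $\symO$ to separable groups are continuous, so that the pointwise topology is the only Polish group topology on $\symO$.

The corresponding questions for the monoid $\transO$ of all functions from $\Omega$ to $\Omega$ were taken up by Mesyan, Mitchell, and P\'eresse~\cite{MMP}. They showed that the pointwise topology is the weakest $T_1$ topology on $\transO$ in which multiplication is separately continuous. For countable $\Omega$ they deduced, using~\cite{KR} and a theorem of Montgomery~\cite{Montgomery}, that it is the only Polish one. They also constructed two chains of finer semigroup topologies from the ideals of $\transO$. Their paper ends by asking whether $\transO$ can ever have a locally compact $T_1$ semigroup topology without isolated points, a possibility that they excluded when $|\Omega|$ has uncountable cofinality.

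Subsequent work has concentrated on second countable topologies. Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne, and P\'eresse~\cite{EJMMMP} proved that every homomorphism from $\N^\N$ to a second countable topological monoid is continuous, and that $\N^\N$ has just one second countable $T_1$ semigroup topology. Bardyla, Elliott, Mitchell, and P\'eresse~\cite{BEMP} classified the second countable $T_1$ semigroup topologies on the symmetric inverse monoid, by means of non-increasing functions that they call waning. These results do not describe the metrizable topologies on $\transO$, of which, as the examples in~\cite{MMP} show, there are infinitely many.

Our goal is to find all first countable $T_1$ topologies on $\transO$, with no separability assumption, and assuming only that multiplication is separately continuous. In Section~\ref{family-section} we construct a countable family of Hausdorff semigroup topologies on $\transO$, for countable $\Omega$. Each is specified by a non-increasing sequence of cardinals, which governs the neighbourhoods of the maps of finite rank, and by one of finitely many choices for the maps of infinite rank. (The sequence plays a part similar to that of a waning function in~\cite{BEMP}.) In Section~\ref{admissible-section} we show that in any topology of the kind under consideration, convergence of a sequence $(g_n)$ to $f$ is forced by pointwise convergence together with a condition on the binary relations $\set{((\alpha)f,(\alpha)g_n)}{\alpha\in\Omega}$ (Proposition~\ref{transport}). This reduces the problem to combinatorics, and leads to our main result, Theorem~\ref{main}, which says that the family is complete. In particular, separate continuity implies joint continuity. The only earlier result about $\transO$ used in the proof is that its $T_1$ topologies contain the pointwise one.

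In Section~\ref{metric-section} we read off the metrizable and the completely metrizable topologies (Proposition~\ref{metric}). We then extend the automatic continuity theorem of~\cite{EJMMMP} to targets that are only first countable and semitopological, provided that they have no discrete subspace of cardinality $2^{\aleph_0}$ (Theorem~\ref{automatic}). In Section~\ref{compact-section} we treat sets of arbitrary cardinality, under a hypothesis that covers first countable, \v{C}ech-complete, and locally compact spaces at once (Theorem~\ref{q-theorem}). As a consequence, every locally compact $T_1$ semigroup topology on $\transO$ is discrete (Corollary~\ref{locally-compact}). This answers the question in~\cite{MMP}, and is the full analogue of Gaughan's solution to Ulam's problem.

We do not classify arbitrary topologies on $\transO$. Example~\ref{outside} shows that the list is incomplete once the countability hypothesis is dropped, and we finish with a question about this.

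\section{Semitopological semigroups}

A topology on a semigroup $S$ is \emph{shift-continuous} if the maps $x\mapsto sx$ and $x\mapsto xs$ are continuous for all $s\in S$, in which case $S$ is called \emph{semitopological}. Every semigroup topology has this property.

We write functions to the right of their arguments and compose them from left to right. The \emph{rank} of $f\in\transO$ is $\rank f=|(\Omega)f|$, and its \emph{kernel classes} are the nonempty sets of the form $(\beta)f^{-1}$. For finite $\Phi\subseteq\Omega$ let
$$[f:\Phi]=\set{g\in\transO}{(\alpha)g=(\alpha)f\text{ for all }\alpha\in\Phi}.$$
These sets form a base for the \emph{pointwise topology}. We shall use the following result throughout, usually without comment.

\begin{theorem}[{\cite[Theorem 3.1]{MMP}}]\label{weakest}
Let $\,\Omega$ be a set. Then every $T_1$ shift-continuous topology on $\,\transO$ contains the pointwise topology.
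\end{theorem}

By a \emph{relation} we mean a nonempty subset $R$ of $\Omega\times\Omega$. Its sets of first and second coordinates are denoted by $\dom R$ and $\ran R$, and the elements of $\dom R\cup\ran R$ are its \emph{points}. A pair $(\beta,\beta)$ is a \emph{loop}, and we put $\Delta_\Sigma=\set{(\beta,\beta)}{\beta\in\Sigma}$ for $\Sigma\subseteq\Omega$. Given relations $R,R'$ and a function $k$ defined on the points of $R$, let
$$(R)k=\set{((\beta)k,(\gamma)k)}{(\beta,\gamma)\in R},$$
$$R\circ R'=\set{(\beta,\delta)}{(\beta,\gamma)\in R\text{ and }(\gamma,\delta)\in R'\text{ for some }\gamma}.$$
We say that $R'$ \emph{contains a copy} of $R$ if $(R)k\subseteq R'$ for some injective $k$.

For $f,g\in\transO$ define
$$\Gamma(f,g)=\set{((\alpha)f,(\alpha)g)}{\alpha\in\Omega},\qquad D(f,g)=\set{\alpha\in\Omega}{(\alpha)f\neq(\alpha)g}.$$
Note that $\Gamma(fk,gk)=(\Gamma(f,g))k$ for all $k\in\transO$.

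\section{A family of semigroup topologies}\label{family-section}

From here until the end of Section~\ref{metric-section}, the set $\Omega$ is countably infinite.

Suppose that $f\in\transO$ has infinite rank, that $g\neq f$, and write $D=D(f,g)$. Then $(f,g)$ is of exactly one of the following five \emph{types}.
\begin{itemize}
\item[$\tfin$:] Both $(D)f$ and $(D)g$ are finite.
\item[$\tcol$:] The rank of $g$ is finite (so $(D)f$ is infinite and $(D)g$ is finite).
\item[$\tmer$:] $(D)f$ is infinite, $(D)g$ is finite, and the rank of $g$ is infinite.
\item[$\tspl$:] $(D)f$ is finite and $(D)g$ is infinite.
\item[$\tinf$:] Both $(D)f$ and $(D)g$ are infinite.
\end{itemize}
The middle three names indicate that $g$ is obtained from $f$ by collapsing, merging, or splitting kernel classes. If the kernel classes of $f$ are all infinite, then each set $[f:\Phi]$ contains maps $g$ giving each of the five types.

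A \emph{bound} is a non-increasing sequence $w=(w_1,w_2,\dots)$ of cardinals $w_m\leq\aleph_1$, such that $w_1\neq0$, and $w_m>m$ whenever $w_m\neq0$. A bound is eventually constant, and its eventual value $w_\infty$ is $0$, $\aleph_0$, or $\aleph_1$. A set $\C$ of types is \emph{compatible} with $w$ if it appears in the appropriate row of the following table.
$$\begin{array}{c|l}
w_\infty&\C\\ \hline
0&\emptyset\\
\aleph_0&\emptyset,\quad\{\tfin\},\quad\{\tcol\},\quad\{\tfin,\tcol\},\quad\{\tfin,\tcol,\tmer\}\\
\aleph_1&\emptyset,\quad\{\tfin\},\quad\{\tfin,\tspl\},\quad\{\tfin,\tcol,\tmer,\tspl,\tinf\}
\end{array}$$
Given such $w$ and $\C$, define
$$N(f)=\left\{\begin{array}{ll}
\{f\}\cup\set{g}{\rank g<w_{\rank f}}&\text{if }\rank f<\aleph_0\\
\{f\}\cup\set{g\neq f}{\text{the type of }(f,g)\text{ is in }\C}&\text{if }\rank f=\aleph_0.
\end{array}\right.$$
Observe that the type of $(f,g)$ lies in $\{\tfin,\tcol,\tmer\}$ precisely when $(D)g$ is finite, and in $\{\tfin,\tspl\}$ precisely when $(D)f$ is finite.

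\begin{lem}\label{N-lemma}
Let $w$ be a bound, let $\,\C$ be compatible with $w$, and let $f\in\transO$.
\begin{enumerate}
\item[$(1)$] If $g\in N(f)$ and $h,k\in\transO$, then $hgk\in N(hfk)$.
\item[$(2)$] There is a finite $\,\Phi_f\subseteq\Omega$ such that $N(g)\subseteq N(f)$ for all $g\in N(f)\cap[f:\Phi_f]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $hgk\neq hfk$. If $f$ has finite rank, then
$$\rank hgk\leq\rank g<w_{\rank f}\leq w_{\rank hfk}.$$
So let $f$ have infinite rank, and write $D=D(f,g)$. Then $\C\neq\emptyset$, and hence $w_\infty\neq0$.

Suppose that $hfk$ has finite rank. If $w_\infty=\aleph_1$, then $N(hfk)=\transO$. If $w_\infty=\aleph_0$, then $(D)g$ is finite, and so $(\Omega)hgk\subseteq(\Omega)hfk\cup(D)gk$ is finite. In both cases $hgk\in N(hfk)$.

Suppose that $hfk$ has infinite rank. Since $(D(hfk,hgk))h\subseteq D$, each of the properties ``$(D)f$ is finite'', ``$(D)g$ is finite'', and ``$\rank g$ is finite'' passes from $(f,g)$ to $(hfk,hgk)$. For each nonempty $\C$ in the table, having type in $\C$ is either no condition at all, or is expressed by these properties using only ``and'' and ``or''. Hence $hgk\in N(hfk)$.

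(2) If $f$ has finite rank, choose $\Phi_f$ with $(\Phi_f)f=(\Omega)f$, and let $g\neq f$ belong to $N(f)\cap[f:\Phi_f]$. Then $\rank f\leq\rank g<w_{\rank f}$. If $g$ has infinite rank, then $N(f)=\transO$. Otherwise $w_{\rank g}\leq w_{\rank f}$, which gives $N(g)\subseteq N(f)$.

Now let $f$ have infinite rank. We may assume that $\tinf\notin\C$, since otherwise $N(f)=\transO$. Choose $\Phi_f$ so that $w_r=w_\infty$ for $r=|(\Phi_f)f|$, and let $g\in N(f)\cap[f:\Phi_f]$ and $g'\in N(g)$, where $f,g,g'$ are distinct. If $g$ has finite rank, then $\tcol\in\C$ and $w_{\rank g}=w_\infty=\aleph_0$, so $g'$ has finite rank and lies in $N(f)$. If $g$ has infinite rank and $g'$ has finite rank, then again $\tcol\in\C$ and $g'\in N(f)$. Finally, suppose that both have infinite rank, and put $D=D(f,g)$, $D'=D(g,g')$, and $D''=D(f,g')$. Then
$$(D'')f\subseteq(D)f\cup(D')g\quad\text{and}\quad(D'')g'\subseteq(D)g\cup(D')g'.$$
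Thus if $(f,g)$ and $(g,g')$ both have type in one of the sets $\{\tfin\}$, $\{\tfin,\tspl\}$, $\{\tfin,\tmer\}$, then so does $(f,g')$. Since $\C\setminus\{\tcol\}$ is one of these sets, $g'\in N(f)$.
\end{proof}

\begin{prop}\label{family}
Let $w$ be a bound and let $\,\C$ be compatible with $w$. Then the sets $N(f)\cap[f:\Phi]$, for finite $\,\Phi\subseteq\Omega$, form a neighbourhood base at $f$ for a first countable Hausdorff semigroup topology $\,\T(w,\C)$ on $\,\transO$. Distinct pairs $(w,\C)$ give distinct topologies.
\end{prop}

\begin{proof}
Call $U$ open if for each $f\in U$ it contains some $N(f)\cap[f:\Phi]$. This defines a topology containing the pointwise one. By Lemma~\ref{N-lemma}(2), the set $N(f)\cap[f:\Phi]$ is open whenever $\Phi\supseteq\Phi_f$, so we have a countable neighbourhood base at $f$.

Let $f=f_1f_2$ and $\Phi\supseteq\Phi_f$, and take $g_1\in N(f_1)\cap[f_1:\Phi]$ and $g_2\in N(f_2)\cap[f_2:(\Phi)f_1]$. Then $g_1f_2$ and $g_1g_2$ lie in $[f:\Phi]$. By Lemma~\ref{N-lemma}, we have $g_1f_2\in N(f)$ and $g_1g_2\in N(g_1f_2)\subseteq N(f)$. Hence multiplication is continuous.

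For the last claim, consider maps $f$ with all kernel classes infinite. If $f$ has infinite rank, then $\C$ is the set of types of the pairs $(f,g)$ that appear in every neighbourhood of $f$. If $f$ has finite rank $m$ and $\max\{2,m\}\leq\kappa\leq\aleph_0$, then every neighbourhood of $f$ contains some $g\neq f$ of rank $\kappa$ if and only if $\kappa<w_m$. So the topology determines $\C$ and $w$.
\end{proof}

\begin{eg}
The discrete topology is $\T((2,0,0,\dots),\emptyset)$, and the pointwise topology is the unique $\T(w,\C)$ with $\tinf\in\C$. The two topologies attached in~\cite[Proposition 4.1]{MMP} to the ideal of maps of rank less than $\lambda$ have $\C=\emptyset$, and $w_m=0$ for $m\geq\lambda$. For $m<\lambda$, one of them has $w_m=\aleph_1$ and the other has $w_m=\lambda$. Taking $w$ constant with value $\aleph_0$ and $\C=\{\tfin\}$, the sets $N(f)$ are the classes of one of the congruences of Mal'cev~\cite{Malcev}.
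\end{eg}

\section{Admissible relations}\label{admissible-section}

In this section and the next we fix a first countable $T_1$ shift-continuous topology $\T$ on $\transO$. Neighbourhoods and the notation $g_n\to f$ refer to $\T$.

Call a relation $R$ \emph{admissible} if there exists $f\in\transO$ every neighbourhood of which contains some $g$ with $R\subseteq\Gamma(f,g)$. The relation $\Delta_\Omega$ is admissible, and so is every nonempty subset of an admissible relation. If $f$ witnesses that $R$ is admissible and $k\in\transO$, then $fk$ witnesses that $(R)k$ is admissible, since right multiplication by $k$ is continuous.

Continuity of left multiplication allows us to choose where the pairs of an admissible relation are realised.

\begin{lem}\label{placement}
Let $R$ be admissible, let $p\in\transO$ satisfy $\,(\Omega)p\subseteq\dom R$, and let $U$ be a neighbourhood of $p$. Let $\,\Lambda_i$ be pairwise disjoint infinite subsets of $\,\Omega$, such that $p$ has constant value $\beta_i$ on $\,\Lambda_i$. Then there exists $q\in U$ such that $\,\set{\alpha\in\Lambda_i}{(\alpha)q=\gamma}$ is infinite whenever $\,(\beta_i,\gamma)\in R$.
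\end{lem}

\begin{proof}
Let $f$ witness that $R$ is admissible. Then $(\Omega)p\subseteq\dom R\subseteq(\Omega)f$. So we can choose $h\in\transO$ with $hf=p$, in such a way that each point of $(\beta_i)f^{-1}$ is the image under $h$ of infinitely many points of $\Lambda_i$. The set $\set{g}{hg\in U}$ is a neighbourhood of $f$, and hence contains some $g$ with $R\subseteq\Gamma(f,g)$. Then $q=hg$ is as required.
\end{proof}

The next result is the key to the classification. We build a convergent sequence whose terms are as independent of each other as possible, and then recover the given sequence from it by a single left multiplication.

\begin{prop}\label{transport}
Suppose that $g_1,g_2,\ldots\in\transO$ converges pointwise to $f$, and that each $\,\Gamma(f,g_n)$ is admissible. Then $g_n\to f$.
\end{prop}

\begin{proof}
Partition $\Omega$ into infinite sets $\Lambda_{\alpha,0}$ ($\alpha\in\Omega$), and let $p$ have value $(\alpha)f$ on $\Lambda_{\alpha,0}$. Then $(\Omega)p=\dom\Gamma(f,g_n)$ for all $n$. Let $U_1\supseteq U_2\supseteq\cdots$ be a neighbourhood base at $p$. Also choose distinct integers $m_\alpha\geq1$ ($\alpha\in\Omega$), such that $(\alpha)g_n=(\alpha)f$ for all $n>m_\alpha$.

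We define recursively $q_n\in U_n$, infinite sets $\Lambda_{\alpha,n}\subseteq\Lambda_{\alpha,n-1}$, and points $(\alpha)h\in\Lambda_{\alpha,m_\alpha}$, the last being chosen at the end of stage $m_\alpha$. At stage $n$ the set $\Phi_n=\set{(\alpha)h}{m_\alpha<n}$ is finite and already defined. Apply Lemma~\ref{placement} to the relation $\Gamma(f,g_n)$, the neighbourhood $U_n\cap[p:\Phi_n]$ of $p$, and the sets $\Lambda_{\alpha,n-1}$. This gives $q_n\in U_n\cap[p:\Phi_n]$ such that
$$\Lambda_{\alpha,n}=\set{\beta\in\Lambda_{\alpha,n-1}}{(\beta)q_n=(\alpha)g_n}$$
is infinite for every $\alpha$, and completes the stage.

Clearly $hp=f$. If $n\leq m_\alpha$, then $(\alpha)h\in\Lambda_{\alpha,n}$, and so $(\alpha)hq_n=(\alpha)g_n$. If $n>m_\alpha$, then $(\alpha)h\in\Phi_n$, and so $(\alpha)hq_n=(\alpha)hp=(\alpha)f=(\alpha)g_n$. Thus $hq_n=g_n$ for all $n$. Since $q_n\to p$, it follows that $g_n\to f$.
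\end{proof}

We need two ways of producing admissible relations. The first is composition.

\begin{lem}\label{composition}
Let $R$ and $R'$ be admissible, with $\,\Delta_{\dom R}\subseteq R$ and $\,\ran R\subseteq\dom R'$. Then $R\circ R'$ is admissible.

In particular, if $\,\Sigma\subseteq\Omega$, and $R_1,\dots,R_n$ are admissible relations with $\,\Delta_\Sigma\subseteq R_i\subseteq\Sigma\times\Sigma$, then $R_1\cup\dots\cup R_n$ is admissible.
\end{lem}

\begin{proof}
Let $p$ have image $\dom R$ and infinite kernel classes, and let $U$ be an open neighbourhood of $p$. Let $k$ map $\Omega$ onto $\ran R$ and fix $\ran R$ pointwise, so that $pk=p$. Applying Lemma~\ref{placement} to the kernel classes of $p$, we find $q$ with $qk\in U$, such that
$$\Lambda_{\beta,\gamma}=\set{\alpha\in\Omega}{(\alpha)p=\beta\text{ and }(\alpha)qk=\gamma}$$
is infinite for all $(\beta,\gamma)\in R$. Now $(\Omega)qk\subseteq\dom R'$, and $U$ is a neighbourhood of $qk$. So we may apply Lemma~\ref{placement} to $R'$, $qk$, and the sets $\Lambda_{\beta,\gamma}$. The resulting $r\in U$ satisfies $R\circ R'\subseteq\Gamma(p,r)$. Hence $R\circ R'$ is admissible.

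The final claim follows, since $R_1\circ\dots\circ R_n$ contains each $R_i$.
\end{proof}

The second is an argument of the usual $\Delta$-system kind. Call a relation $R$ a \emph{sunflower} if its set of points is a disjoint union of finite, possibly empty, sets $K,P_0,P_1,\dots$ with the following properties. The relation $R$ is the union of its restrictions $R_i$ to the sets $K\cup P_i$, and for all $i,j$ some bijection $K\cup P_i\to K\cup P_j$ fixes $K$ pointwise and takes $R_i$ to $R_j$. Every finite relation is a sunflower, with all the $P_i$ empty.

\begin{lem}\label{sunflower}
Let $R$ be a sunflower. Suppose that $g_n\to f$, and that $\,\Gamma(f,g_n)$ contains a copy of $R$ for infinitely many $n$. Then $R$ is admissible.
\end{lem}

\begin{proof}
Passing to a subsequence, we may assume that for every $n$ there is an injection $\phi_n$ with $(R)\phi_n\subseteq\Gamma(f,g_n)$, and that for each $\beta\in K$ the sequence $((\beta)\phi_n)_n$ is constant or injective. Let $K_0$ consist of those $\beta\in K$ for which it is constant.

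We construct indices $n_0<n_1<\cdots$ and a function $k$ in stages, defining $k$ at finitely many points in each. Begin by letting $k$ send $(\beta)\phi_n$ to $\beta$ for all $\beta\in K_0$. At stage $j\geq0$, choose $n_j$ so large that $k$ is not yet defined anywhere on $(K\setminus K_0)\phi_{n_j}$, and let $k$ agree with $\phi_{n_j}^{-1}$ there. Then consider in turn each pair $(i,l)$ with $\max\{i,l\}=j$. Choose $s$ such that $k$ is not yet defined anywhere on $(P_s)\phi_{n_i}$. On this set define $k$ to be $\phi_{n_i}^{-1}$, followed by a bijection $K\cup P_s\to K\cup P_l$ that fixes $K$ pointwise and takes $R_s$ to $R_l$. This ensures that $((R_s)\phi_{n_i})k=R_l$.

Finally, extend $k$ to $\Omega$. Then $R\subseteq\Gamma(fk,g_{n_i}k)$ for every $i$, and $g_{n_i}k\to fk$. Hence $R$ is admissible.
\end{proof}

\section{First countable topologies}\label{classification-section}

We now extract a bound and a set of types from $\T$, starting with the bound.

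Let $1\leq m<\aleph_0$ and $m\leq\kappa\leq\aleph_0$. We say that $(m,\kappa)$ is \emph{admissible} if $\Sigma\times\Theta$ is admissible, where $\Sigma\subseteq\Theta\subseteq\Omega$, $|\Sigma|=m$, and $|\Theta|=\kappa$. This does not depend on the choice of $\Sigma$ and $\Theta$. The pair $(1,1)$ is admissible, and if $(m,\kappa)$ is admissible, then so is every pair $(m',\kappa')$ with $m'\leq m$ and $m'\leq\kappa'\leq\kappa$. It follows that there is a unique bound $w$ such that
\begin{equation*}
\tag{$\dagger$} (m,\kappa)\text{ is admissible if and only if }\kappa<w_m.
\end{equation*}

An \emph{out-star} is a relation $\{\beta\}\times\Theta$, and an \emph{in-star} is a relation $\Theta\times\{\beta\}$, where $\Theta$ is infinite and $\beta\notin\Theta$.

\begin{lem}\label{rank-lemma}
Suppose that $g_n\to f$, where $g_n\neq f$ for all $n$, and let $m\leq\rank f$ be a positive integer.
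\begin{enumerate}
\item[$(1)$] The pair $\,(m,m)$ is admissible.
\item[$(2)$] If each $\,\Gamma(f,g_n)$ contains an out-star, then $\,(m,\aleph_0)$ is admissible.
\item[$(3)$] If $\,\rank f=m\leq\kappa\leq\rank g_n$ for all $n$, then $\,(m,\kappa)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\Sigma\subseteq(\Omega)f$ with $|\Sigma|=m$. Since $g_n$ converges to $f$ pointwise, we may assume that $\Delta_\Sigma\subseteq\Gamma(f,g_n)$ for all $n$.

(1) We may assume that $m\geq2$. Each $\Gamma(f,g_n)$ contains a relation $\Delta_\Sigma\cup\{(\beta,\gamma)\}$ with $\beta\neq\gamma$. Up to renaming points there are only finitely many such relations, so one of them is admissible, by Lemma~\ref{sunflower}. Given distinct $\beta',\gamma'\in\Sigma$, some $k\in\transO$ permutes $\Sigma$ and takes $\beta,\gamma$ to $\beta',\gamma'$, respectively. Hence every $\Delta_\Sigma\cup\{(\beta',\gamma')\}$ is admissible, and so is $\Sigma\times\Sigma$, by Lemma~\ref{composition}.

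(2) Each $\Gamma(f,g_n)$ contains a sunflower $\Delta_\Sigma\cup(\{\beta\}\times\Theta)$, where $\Theta$ is infinite and disjoint from $\Sigma\cup\{\beta\}$. Up to renaming there are two such relations, according to whether $\beta\in\Sigma$. So one of them is admissible. After mapping $\beta$ into $\Sigma$, if necessary, we obtain an admissible $R$ with $\dom R=\Sigma$ and $\ran R=\Sigma\cup\Theta$. By (1) and Lemma~\ref{composition}, the relation $(\Sigma\times\Sigma)\circ R=\Sigma\times(\Sigma\cup\Theta)$ is admissible.

(3) Here $\dom\Gamma(f,g_n)=\Sigma$. If $\kappa=\aleph_0$, then each $\Gamma(f,g_n)$ contains an out-star, and (2) applies. If $\kappa$ is finite, then each $\Gamma(f,g_n)$ contains a relation $R\supseteq\Delta_\Sigma$ with $\dom R=\Sigma$ and $|\ran R|=\kappa$. By Lemma~\ref{sunflower}, one of the finitely many possibilities for $R$, up to renaming, is admissible. As before, $(\Sigma\times\Sigma)\circ R=\Sigma\times\ran R$ is then admissible.
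\end{proof}

Next we turn to maps of infinite rank. Let us say that a type \emph{occurs} if there are $f$ of infinite rank and a sequence $g_n\to f$, such that every $(f,g_n)$ is of that type. By Lemma~\ref{rank-lemma}(1), if any type occurs, then $w_\infty\neq0$.

Fix distinct points $\beta,\gamma,\xi_0,\xi_1,\dots,\eta_0,\eta_1,\dots$ of $\Omega$, put $H=\set{\eta_i}{i\in\N}$, and consider the following four sunflowers:
\begin{align*}
R_\tfin&=\Delta_H\cup\{(\beta,\gamma)\},&R_\tmer&=\Delta_H\cup\set{(\xi_i,\beta)}{i\in\N},\\
R_\tspl&=\Delta_H\cup\set{(\beta,\xi_i)}{i\in\N},&R_\tinf&=\set{(\xi_i,\eta_i)}{i\in\N}.
\end{align*}

\begin{lem}\label{stars}
Let $f,g\in\transO$ and $D=D(f,g)$, and suppose that $\,\Gamma(f,g)$ contains no copy of $R_\tinf$, as is the case if $\,(D)f$ or $\,(D)g$ is finite. Then there is a finite $\,\Xi\subseteq\Omega$ containing at least one coordinate of every non-loop in $\,\Gamma(f,g)$. Moreover, $\,\Gamma(f,g)$ contains an in-star if $\,(D)f$ is infinite, and an out-star if $\,(D)g$ is infinite.
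\end{lem}

\begin{proof}
The non-loops in $\Gamma(f,g)$ have $(D)f$ as their set of first coordinates, and $(D)g$ as their set of second coordinates. A maximal family of non-loops, no two of which share a point, is finite by hypothesis, and we take $\Xi$ to be its set of points. Each element of $(D)f\setminus\Xi$ is the first coordinate of a pair whose second coordinate lies in $\Xi$. So if $(D)f$ is infinite, then there is an in-star. The argument for $(D)g$ is symmetric.
\end{proof}

\begin{lem}\label{type-lemma}
Let $\,\Sigma\subseteq\Omega$ be finite and nonempty.
\begin{enumerate}
\item[$(1)$] If $\,\tfin$ occurs, then $\,\Delta_\Omega\cup(\Sigma\times\Sigma)$ is admissible.
\item[$(2)$] If $\,\tmer$ occurs, then $\,\Delta_\Omega\cup(\Omega\times\Sigma)$ is admissible.
\item[$(3)$] If $\,\tspl$ occurs, then $\,\Delta_\Omega\cup(\Sigma\times\Omega)$ is admissible.
\item[$(4)$] If $\,\tcol$ occurs, then $\,\Omega\times\Sigma$ is admissible. If in addition $w_\infty=\aleph_1$, then $\,\Omega\times\Omega$ is admissible.
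\item[$(5)$] If $\,\tinf$ occurs, then $\,\Omega\times\Omega$ is admissible.
\end{enumerate}
In particular, if a type occurs, then $\,\Gamma(f,g)$ is admissible for every pair $\,(f,g)$ of that type.
\end{lem}

\begin{proof}
In each case let $g_n\to f$ witness that the type occurs.

(1)--(3) For these types $\Gamma(f,g_n)$ has infinitely many loops, since either $f$ or $g_n$ has infinite rank but takes only finitely many values on $D(f,g_n)$. By Lemma~\ref{stars}, it also contains a non-loop, an in-star, or an out-star, respectively. Since any two infinite sets have disjoint infinite subsets, it contains a copy of $R_\tfin$, $R_\tmer$, or $R_\tspl$, respectively, and this relation is admissible by Lemma~\ref{sunflower}. Now apply functions that map both $H$ and $\set{\xi_i}{i\in\N}$ onto $\Omega$. We find that for all $\delta,\epsilon\in\Omega$ the relation
$$\Delta_\Omega\cup\{(\delta,\epsilon)\},\qquad\Delta_\Omega\cup(\Omega\times\{\delta\}),\qquad\text{or}\qquad\Delta_\Omega\cup(\{\delta\}\times\Omega),$$
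respectively, is admissible. The claims follow from Lemma~\ref{composition}.

(4) We know that $w_\infty\geq\aleph_0$, and we shall show that $\Omega\times\Theta$ is admissible for every nonempty $\Theta$ with $|\Theta|<w_\infty$. Choose $h,k\in\transO$ such that $p=hfk$ is surjective with infinite kernel classes, and let $U$ be an open neighbourhood of $p$. Then $U$ contains a map $q=hg_nk$ of finite rank. For each $\delta\in\Omega$ there is an infinite $\Lambda_\delta\subseteq(\delta)p^{-1}$ on which $q$ is constant. By $(\dagger)$, the relation $(\Omega)q\times((\Omega)q\cup\Theta)$ is admissible. Applying Lemma~\ref{placement} to it, to $q$, and to the sets $\Lambda_\delta$, we obtain $r\in U$ with $\Omega\times\Theta\subseteq\Gamma(p,r)$.

(5) If infinitely many $\Gamma(f,g_n)$ contain a copy of $R_\tinf$, then $R_\tinf$ is admissible, and hence so is its image $\Omega\times\Omega$ under a suitable function. So we may assume that none of them does. By Lemma~\ref{stars}, each $\Gamma(f,g_n)$ then contains both an in-star and an out-star. Lemma~\ref{rank-lemma}(2) gives $w_\infty=\aleph_1$, and so, by (4), it suffices to show that $\tcol$ occurs.

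Suppose that infinitely many $\Gamma(f,g_n)$ have infinitely many loops. Then $R_\tmer$ is admissible, and so, as in (2), is $\Omega\times\Sigma'$ for every nonempty finite $\Sigma'$. By Proposition~\ref{transport}, any sequence of maps of finite rank that converges pointwise to the identity also converges in $\T$. Thus $\tcol$ occurs.

Otherwise, we may assume that each $\Gamma(f,g_n)$ has only finitely many loops. Choose $h$ such that $hf$ is injective, and let $\Xi_n$ be the finite set given by Lemma~\ref{stars} for $(f,g_n)$. For each $\alpha\in\Omega$, either $(\alpha)hg_n$ is the point of one of the finitely many loops, or $(\alpha)hg_n\in\Xi_n$, or $(\alpha)hf\in\Xi_n$. The last alternative holds for only finitely many $\alpha$. Hence $hg_n$ has finite rank, and since $hg_n\to hf$, once again $\tcol$ occurs.

For the final claim, note that if $(f,g)$ is of a given type, then $\Gamma(f,g)$ is contained in the corresponding relation above, for a suitable $\Sigma$.
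\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\,\Omega$ be a countably infinite set. Then the first countable $T_1$ shift-continuous topologies on $\,\transO$ are precisely the topologies $\,\T(w,\C)$, where $w$ is a bound and $\,\C$ is compatible with $w$.

In particular, there are exactly $\,\aleph_0$ such topologies, and they are all Hausdorff semigroup topologies.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{family}. For the other, let $\T$ be as above, let $w$ be given by $(\dagger)$, and let $\C$ be the set of types that occur.

We first check that $\C$ is compatible with $w$. Each type is that of the terms of some pointwise convergent sequence. So, by Proposition~\ref{transport}, a type occurs whenever $\Gamma(f,g)$ is admissible for all pairs of that type. Combining this with Lemma~\ref{type-lemma} and $(\dagger)$, we obtain the following.
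\begin{itemize}
\item If $\tmer\in\C$, then $\tfin,\tcol\in\C$.
\item If $\tspl\in\C$, then $\tfin\in\C$ and $w_\infty=\aleph_1$.
\item If $\tinf\in\C$, or if $\tcol\in\C$ and $w_\infty=\aleph_1$, then $\C$ contains all five types and $w_\infty=\aleph_1$.
\end{itemize}
We have also seen that $\C=\emptyset$ when $w_\infty=0$. These restrictions leave exactly the entries of the table.

Since $\T$ and $\T(w,\C)$ are first countable, it remains to show that they have the same convergent sequences. That is, we must show that $g_n\to f$ if and only if $g_n$ converges pointwise to $f$ and $g_n\in N(f)$ for all but finitely many $n$.

Suppose that $g_n\to f$. Then the convergence is also pointwise. If infinitely many terms lie outside $N(f)$, then we may assume that all of them do. When $f$ has infinite rank, infinitely many pairs $(f,g_n)$ have the same type, which therefore occurs but is not in $\C$, a contradiction. When $f$ has finite rank $m$, all but finitely many $g_n$ have rank at least $\kappa=\max\{m,w_m\}$. Then $(m,\kappa)$ is admissible, by Lemma~\ref{rank-lemma}(3), contradicting $(\dagger)$.

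Conversely, suppose that $g_n\in N(f)$ converges pointwise to $f$. By Proposition~\ref{transport}, it suffices to show that $\Gamma(f,g_n)$ is admissible for all large $n$. This is clear if $g_n=f$, and follows from Lemma~\ref{type-lemma} if $f$ has infinite rank. If $f$ has finite rank $m$ and $g_n\neq f$, then $\rank g_n<w_m$, and $(\Omega)f\subseteq(\Omega)g_n$ for large $n$. Hence $\Gamma(f,g_n)\subseteq(\Omega)f\times(\Omega)g_n$ is admissible, by $(\dagger)$.

Finally, there are $\aleph_0$ bounds, since each is eventually constant.
\end{proof}

\section{Metrizability and automatic continuity}\label{metric-section}

Recall that a Tychonoff space is \emph{\v{C}ech-complete} if it is a $G_\delta$ subset of a compact Hausdorff space. Completely metrizable spaces have this property, it passes to open and to closed subspaces, and it implies the conclusion of the Baire category theorem (see~\cite[Sections 3.9 and 4.3]{Engelking}).

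\begin{prop}\label{metric}
Let $w$ be a bound, let $\,\C$ be compatible with $w$, and suppose that $\,\T=\T(w,\C)$ is not the pointwise topology. Then the following hold.
\begin{enumerate}
\item[$(1)$] $\T$ has a closed discrete subspace of cardinality $\,2^{\aleph_0}$.
\item[$(2)$] $\T$ is separable if and only if $\,\tcol\in\C$.
\item[$(3)$] $\T$ is metrizable if and only if $w_\infty\neq\aleph_1$ and $\,\C\subseteq\{\tfin\}$.
\item[$(4)$] $\T$ is completely metrizable if and only if it is \v{C}ech-complete, if and only if $w_\infty=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By hypothesis $\tinf\notin\C$. Let $I$ be the set of maps of finite rank. In the pointwise topology $I$ is dense, and is meagre both in $\transO$ and in itself, since the sets $\set{f}{\rank f\leq m}$ are closed and nowhere dense in $I$. If $w_\infty\neq0$, then $\T$ induces the pointwise topology on $I$. If $\tcol\notin\C$, then $I$ is closed in $\T$.

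(1) Take $\Omega=\N$, and fix an injection $\iota$ from the set of finite binary sequences to $\N$. For each infinite binary sequence $x$, let $f_x$ send $n$ to the image under $\iota$ of the first $n$ terms of $x$. The set $X$ of these injections is compact in the pointwise topology, and hence closed in $\T$. It is discrete, since $(f_x,f_y)$ has type $\tinf$ whenever $x\neq y$.

(2) If $\tcol\in\C$, then the separable subspace $I$ is dense. Otherwise, each element of $N(f_x)$ differs from $f_x$ at only finitely many points, and so the neighbourhoods $N(f_x)$ are pairwise disjoint.

(3) If $\tcol\in\C$, then $\T$ is not metrizable, by (1) and (2). Suppose that $\tcol\notin\C$ and $w_\infty=\aleph_1$. Then every $\T$-open set containing $I$ contains a pointwise open set containing $I$. Since $I$ is dense and meagre in the pointwise topology, the closed set $I$ is not $G_\delta$ in $\T$, and again $\T$ is not metrizable.

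In the remaining cases $w_\infty\neq\aleph_1$ and $\C\subseteq\{\tfin\}$. Let $\Phi_1\subseteq\Phi_2\subseteq\cdots$ be nonempty finite sets with union $\Omega$. Write $f\approx_jg$ if $f$ and $g$ agree on $\Phi_j$, and at least one of the following holds: $f=g$; both maps have rank less than $w_r$, where $r=|(\Phi_j)f|$; or $\tfin\in\C$, both maps have infinite rank, and $(f,g)$ has type $\tfin$. The $\approx_j$ form a decreasing sequence of equivalence relations, and for each $f$, the $\approx_j$-class of $f$ is $N(f)\cap[f:\Phi_j]$ for all large $j$. Hence
$$d(f,g)=\inf\big(\{1\}\cup\set{2^{-j}}{f\approx_jg}\big)$$
is an ultrametric inducing $\T$.

(4) Suppose that $w_\infty=0$, and let $(g_n)$ be a $d$-Cauchy sequence that is not eventually constant. It converges pointwise to some $f$. For each $j$, almost all its terms lie in one $\approx_j$-class with more than one element, and so have rank less than $w_r$, where $r=|(\Phi_j)f|$. In particular these $w_r$ are nonzero, so $f$ has finite rank, and $g_n\in N(f)$ for all large $n$. Thus $d$ is complete.

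Now suppose that $w_\infty\neq0$. If $\tcol\notin\C$, then $I$ is a closed subspace that is meagre in itself. If $\tcol\in\C$, then $w_\infty=\aleph_0$, and $I\cap[f:\Phi]$ is a nonempty open subspace that is meagre in itself, provided that $f\in I$ and $|(\Phi)f|$ is large enough. In neither case is $\T$ \v{C}ech-complete.
\end{proof}

Thus the pointwise topology is the only first countable $T_1$ shift-continuous topology on $\transO$ that is Lindel\"of, and in particular the only second countable one. More generally, we have the following, in which no separation axiom is imposed on the target.

\begin{theorem}\label{automatic}
Let $\,\Omega$ be a countably infinite set, let $S$ be a first countable semitopological semigroup, and let $\phi:\transO\to S$ be a homomorphism. Then either $\phi$ is continuous with respect to the pointwise topology, or $S$ has a discrete subspace of cardinality $\,2^{\aleph_0}$.
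\end{theorem}

\begin{proof}
Let $\T$ be generated by the pointwise topology and the preimages under $\phi$ of the open subsets of $S$. Then $\T$ is first countable, $T_1$, and shift-continuous. If $\phi$ is not continuous, then $\T$ is not the pointwise topology, and so it has a discrete subspace $X$ of cardinality $2^{\aleph_0}$, by Theorem~\ref{main} and Proposition~\ref{metric}(1). For each $f\in X$ choose a set $B_f=[f:\Phi]$ and an open $V_f\subseteq S$ such that $X\cap B_f\cap(V_f)\phi^{-1}=\{f\}$. There are only countably many possibilities for $B_f$, so it is the same for all $f$ in some $Y\subseteq X$ of cardinality $2^{\aleph_0}$. Then $(g)\phi\notin V_f$ for all distinct $f,g\in Y$, and $(Y)\phi$ is the required subspace.
\end{proof}

This conclusion passes to many other monoids, such as the endomorphism monoids of vector spaces over countable fields, free groups, and free Boolean algebras, of countably infinite rank.

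\begin{cor}
Let $F$ be the free algebra on a countably infinite set $\,\Omega$, in a nontrivial variety with countably many finitary operations, and give $\,\End(F)$ the pointwise topology. Then every homomorphism from $\,\End(F)$ to a second countable semitopological semigroup is continuous.
\end{cor}

\begin{proof}
Regard $\transO$ as a submonoid of $\End(F)$. Let $\phi$ be such a homomorphism, and let $(e_n)$ converge to $e$ in the metrizable space $\End(F)$. Fix a bijection $\iota:\Omega\times(\N\cup\{\infty\})\to\Omega$. Define $t,t_n\in\transO$ by $(\alpha)t=(\alpha,\infty)\iota$, and
$$(\alpha)t_n=\left\{\begin{array}{ll}(\alpha,\infty)\iota&\text{if }(\alpha)e_n=(\alpha)e\\ (\alpha,n)\iota&\text{otherwise.}\end{array}\right.$$
Let $k\in\End(F)$ send $(\alpha,n)\iota$ to $(\alpha)e_n$ and $(\alpha,\infty)\iota$ to $(\alpha)e$. Then $t_nk=e_n$, $tk=e$, and $(t_n)$ converges pointwise to $t$. By Theorem~\ref{automatic}, the sequence $(t_n)\phi$ converges to $(t)\phi$, and hence $(e_n)\phi$ converges to $(e)\phi$.
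\end{proof}

\section{Compactness}\label{compact-section}

We now allow $\Omega$ to have any infinite cardinality. Following Michael~\cite{Michael}, a space is a \emph{$q$-space} if every point has neighbourhoods $U_0\supseteq U_1\supseteq\cdots$ such that each sequence $(g_n)$ with $g_n\in U_n$ has a cluster point. We call $(U_n)$ a \emph{$q$-sequence} at that point. Since the $U_n$ decrease, every subsequence of such a sequence $(g_n)$ also has a cluster point. First countable spaces, \v{C}ech-complete spaces, and locally compact spaces are all $q$-spaces.

\begin{lem}\label{constants}
Let $\,\Omega$ be an uncountable set, and let $\,\T$ be a $T_1$ shift-continuous topology that makes $\,\transO$ a $q$-space. Then every constant function is isolated.
\end{lem}

\begin{proof}
Let $c$ be the constant function with value $\gamma$, and let $(U_n)$ be a $q$-sequence at $c$. For each $\alpha\in\Omega$ there is some $n$ such that $(\alpha)U_n$ is finite. Otherwise we could choose $g_n\in U_n$ with distinct values at $\alpha$, and this sequence would have no cluster point, even in the pointwise topology. Since $\Omega$ is uncountable, there exist $m$ and a countably infinite $\Sigma\subseteq\Omega$ such that $(\Sigma)U_m$ is countable. Choose $\beta\in\Omega\setminus(\Sigma)U_m$, and let $k$ fix $\gamma$ and send all other points to $\beta$.

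We claim that $W_\Theta=\set{g}{(\Theta)g=\{\gamma\}}$ is a neighbourhood of $c$, for every nonempty countable $\Theta\subseteq\Omega$. Indeed, choose $h$ with $(\Sigma)h=\Theta$. Since $hck=c$, the set $\set{g}{hgk\in U_m}$ is a neighbourhood of $c$, and it is contained in $W_\Theta$ by the choice of $\beta$.

Suppose that $c$ is not isolated. Then we can choose recursively $g_n\in U_n$ and $\alpha_n\in\Omega$, such that $(\alpha_n)g_n\neq\gamma$ and $(\alpha_i)g_n=\gamma$ for all $i<n$. Let $g$ be a cluster point of $(g_n)$. Then $(\alpha_i)g=\gamma$ for all $i$. Choose $h$ and a countable $\Theta$ with $(\Theta)h=(\Omega)h=\set{\alpha_i}{i\in\N}$. Then $c=hg$ is a cluster point of $(hg_n)$. But no $hg_n$ lies in $W_\Theta$, a contradiction.
\end{proof}

\begin{theorem}\label{q-theorem}
Let $\,\Omega$ be an infinite set, and let $\,\T$ be a $T_1$ shift-continuous topology that makes $\,\transO$ a $q$-space.
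\begin{enumerate}
\item[$(1)$] If $\,\Omega$ is countable, then $\,\T$ is one of the topologies $\,\T(w,\C)$.
\item[$(2)$] If $\,\Omega$ is uncountable, then $\,\T$ is discrete.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\in\transO$, and let $(U_n)$ be a $q$-sequence at $f$.

(1) Let $\Phi_0\subseteq\Phi_1\subseteq\cdots$ be finite sets with union $\Omega$, and put $V_n=U_n\cap[f:\Phi_n]$. Suppose that some open neighbourhood $U$ of $f$ contains no $V_n$, and choose $g_n\in V_n\setminus U$. This sequence has a cluster point, which lies outside $U$. But it converges pointwise to $f$, so its only possible cluster point is $f$. Therefore the $V_n$ form a neighbourhood base at $f$. Thus $\T$ is first countable, and Theorem~\ref{main} applies.

(2) We first show that for each $\Theta\subseteq\Omega$ the function $g\mapsto(\Theta)g^{-1}$ is locally constant. Let $e\in\transO$, and suppose that $\Sigma=(\Theta)e^{-1}$ is nonempty. Choose $h$ with image $\Sigma$, and choose $k$ sending $\Theta$ to one point and $\Omega\setminus\Theta$ to another. Then $hek$ is constant, and hence isolated, by Lemma~\ref{constants}. So all $g$ in some neighbourhood of $e$ satisfy $hgk=hek$, and therefore $(\Theta)e^{-1}\subseteq(\Theta)g^{-1}$. This inclusion is trivial if $\Sigma$ is empty, and the reverse inclusion follows by applying the same argument to $\Omega\setminus\Theta$.

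Now suppose that $f$ is not isolated. Choose recursively $g_n\in U_n$ and $\alpha_n\in\Omega$, such that $g_n$ differs from $f$ at $\alpha_n$ and agrees with $f$ at $\alpha_i$ for all $i<n$. Put $\beta_n=(\alpha_n)g_n$ and $\gamma_n=(\alpha_n)f$, so that $\beta_n\neq\gamma_n$. Passing to a subsequence, we may assume that each of $(\beta_n)$ and $(\gamma_n)$ is constant or injective, and then, thinning further, that $\Theta=\set{\beta_n}{n\in\N}$ contains no $\gamma_n$. For $i<n$ we have $\alpha_i\in(\Theta)g_i^{-1}\setminus(\Theta)g_n^{-1}$. Thus the sets $(\Theta)g_n^{-1}$ are distinct, and by the previous paragraph $(g_n)$ has no cluster point. This contradiction shows that $\T$ is discrete.
\end{proof}

Together with Proposition~\ref{metric}(4), this determines the \v{C}ech-complete shift-continuous topologies on $\transO$, for every infinite $\Omega$. It also gives a negative answer to~\cite[Question 6.5]{MMP}. Recall that a space is \emph{locally countably compact} if each point has a neighbourhood contained in a countably compact set.

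\begin{cor}\label{locally-compact}
Let $\,\Omega$ be a set. Then the only locally countably compact, and in particular the only locally compact, $T_1$ shift-continuous topology on $\,\transO$ is the discrete topology.
\end{cor}

\begin{proof}
This is clear if $\Omega$ is finite. A locally countably compact space is a $q$-space, so by Theorem~\ref{q-theorem} we may assume that $\Omega$ is countably infinite and that the topology is $\T(w,\C)$. If $w_1=2$, then $w_2=0$ and the topology is discrete. If $w_1>2$, then every neighbourhood of a constant function $c$ contains, for some $\alpha\in\Omega$, all maps that agree with $c$ outside $\{\alpha\}$. It therefore contains a sequence with distinct values at $\alpha$, and such a sequence has no cluster point.
\end{proof}

The following example shows that some countability hypothesis is needed in Theorem~\ref{main}, even for semigroup topologies.

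\begin{eg}\label{outside}
By~\cite[Proposition 5.1]{MMP}, there is a Hausdorff semigroup topology $\T$ on $\N^\N$ with a base consisting of the products $\prod_{n\in\N}\Sigma_n$ in which each natural number belongs to all but finitely many $\Sigma_n$. A pointwise convergent sequence of maps into a fixed finite set converges in $\T$. So if $\T=\T(w,\C)$, then $w_\infty\neq0$, and $\T$ induces the pointwise topology on the maps of finite rank. However, for $n\geq1$ let $g_n$ fix $n$ and send all other points to $0$. Then $(g_n)$ converges pointwise to the constant function with value $0$, but avoids the neighbourhood of this function given by $\Sigma_0=\N$ and $\Sigma_n=\N\setminus\{n\}$ for $n\geq1$. Hence $\T$ is not in our list.
\end{eg}

Recall that the \emph{character} of a space is the least cardinal $\kappa$ such that every point has a neighbourhood base of cardinality at most $\kappa$. We do not know how far Theorem~\ref{main} extends beyond countable character.

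\begin{question}
What is the least character of a $T_1$ shift-continuous topology on $\,\N^\N$ that is not of the form $\,\T(w,\C)$? In particular, is it consistently larger than $\,\aleph_1$?
\end{question}

\end{document}
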